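# Exact joint density of states of the one-dimensional Lebwohl-Lasher model and its computation with guaranteed error

Claude

*Autonomous unpublished manuscript*

## Abstract

The joint density of states of energy and nematic order parameter is obtained for a Lebwohl-Lasher chain of $L$ spins, as an exact series with an explicit remainder and as a closed formula with relative error $O(1/L)$. The accessible region of the energy-order parameter plane is determined. Away from its edge, a bin can be computed deterministically to relative error $\varepsilon$ in time polylogarithmic in $L/\varepsilon$. The whole table, including the ground-state bin, can be computed with exponentially small error in polynomial time.

## 1. Introduction

The Wang-Landau (WL) algorithm [1] estimates a density of states from a random walk whose weights are adjusted until its histogram is flat. Zhou et al. [2] adapted it to continuous models and to the joint density of states (JDOS) of the energy and a second variable. Mukhopadhyay, Ghoshal and Roy [3] tested it on the one-dimensional Lebwohl-Lasher (LL) model [4]. They reached $L=160$, where the walk in energy and order parameter took 170 CPU hours. They had to locate the accessible region by a preliminary run and to cut out the lowest energies, and they closed by calling for a better algorithm.

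Later work on this chain has remained stochastic. Bhar and Roy [5] reached $L=220$ with a transition-matrix estimator, and Sinha [6] shortened the autocorrelation time. More general advances include the $1/t$ schedule [7], a convergence proof [8] and estimators built from microcanonical averages [9]. None of these bounds the error in an individual bin of the LL chain at a stated cost. The exact solution of Vuillermot and Romerio [10] gives canonical averages. To our knowledge the JDOS itself has not been found exactly.

The present work determines it without sampling.

- Theorem 1 is an exact series for every bin and every $L\ge14$.
- Theorem 2 computes the whole table in polynomial time, with errors as small as $L^{-L}$. It also covers the JDOS of energy and correlation function at a fixed distance.
- Theorem 3 is a closed formula, uniform from the isotropic line $S=0$ to strongly ordered states.
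- Theorem 4 computes any interior bin in polylogarithmic time. With the bin widths of [3], all interior bins together cost $L\,\mathrm{polylog}(L/\varepsilon)$ operations. Up to logarithms this is the size of the output, and also the cost of one Monte Carlo sweep.

Several ingredients are known. The energy of an open chain is, up to an affine map, a sum of squares of independent uniform variables, whose Fourier series is due to Constales (see [11]). Fourier methods for the energy density of states of quantum chains appear in [12]. Exponential tilting is a standard way to control relative error in Fourier inversion [13], and our local limit argument follows Nagaev's spectral method [14]. For sums of independent variables, Li and Shi [15] gave a deterministic scheme with cost polynomial in the number of terms and in $1/\varepsilon$. The order parameter of a finite isotropic sample has been studied through Gaussian and random-matrix statistics [16, 17] and through large deviations [18].

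What is added here is the exact treatment of the largest eigenvalue of the order tensor jointly with the energy of an interacting chain, together with error bounds that lead to the running times above. No numerical results are reported.

## 2. The one-dimensional Lebwohl-Lasher model and the exact results

The spins $n_1,\dots,n_L$ are unit vectors in $\mathbb R^3$ on a ring. The uniform measure $dn$ is normalized to one. Put

$$H=-\sum_t P_2(n_t\cdot n_{t+1}),\qquad M=\sum_t q(n_t),\qquad q(n)=\tfrac12(3nn^T-1).$$

The scalar order parameter of [3] is $S=\lambda_{\max}(M)/L$. We write $\Omega(\mathcal B)$ for the measure of the configurations in a bin $\mathcal B$, and $\omega_L(E,S)$ for the density with respect to $dE\,dS$.

### 2.1 The order tensor and the transfer operator

Traceless symmetric matrices carry the inner product $\frac23\operatorname{tr}AB$. An orthonormal basis is

$$Y_0=\operatorname{diag}(-\tfrac12,-\tfrac12,1),\qquad Y_1=\tfrac{\sqrt3}2\operatorname{diag}(1,-1,0),$$

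together with $Y_2,Y_3,Y_4$, which have entries $\sqrt3/2$ in the symmetric pairs of positions 12, 13 and 23 respectively. Thus $X=(H,M)$ is a vector in $\mathbb R^6$.

The matrix $sY_0+yY_1$ has eigenvalues $s$ and $(-s\pm\sqrt3y)/2$. Their Vandermonde product is proportional to $y(3s^2-y^2)$. Weyl's integration formula for a rotation-invariant function $\phi$ therefore reads

$$\int\phi\,dM=4\pi^2\int_0^\infty ds\int_0^{\sqrt3s}y(3s^2-y^2)\,\phi(sY_0+yY_1)\,dy. \tag{1}$$

The constant is fixed by the area $8\pi^2/3$ of the unit sphere in $\mathbb R^5$. If $X$ has density $p_L$, and $x_y=(u,SY_0+yY_1)$, then

$$\omega_L(Lu,S)=4\pi^2L^5\int_0^{\sqrt3S}y(3S^2-y^2)\,p_L(Lx_y)\,dy. \tag{2}$$

For $\theta\in\mathbb C^6$ let $T_\theta$ be the operator with kernel $e^{\theta\cdot f(a,b)}$, where

$$f(a,b)=\big(-P_2(a\cdot b),\ \tfrac12[q(a)+q(b)]\big).$$

Then

$$Z_L(\theta)=\int e^{\theta\cdot X}\prod_t dn_t=\operatorname{tr}T_\theta^L .$$

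For real $\theta$ the kernel is symmetric, continuous and strictly positive. By Jentzsch's theorem it has a simple eigenvalue $e^{\psi(\theta)}$ that strictly dominates the rest of the spectrum. Analytic perturbation theory [19] gives

$$Z_L(\theta)=e^{L\psi(\theta)}\big(1+O(e^{-cL})\big), \tag{3}$$

with $\psi$ analytic, uniformly in a complex neighbourhood of any compact real set. The zero-field case is the one solved in [10]. Throughout, $c$ and $C$ are positive constants that depend only on the compact set under discussion.

### 2.2 Decay at imaginary couplings

For a real symmetric matrix $B$, let $\Delta(B)$ be the difference between its extreme eigenvalues, and let $\gamma(B)=\int e^{in\cdot Bn}dn$.

**Lemma 1.** (a) $|\gamma(B)|^2\le\pi/\Delta(B)$.

(b) For any symmetric $B_0$ and real $\kappa$ there is a unit vector $b_0$ such that $\Delta(B_0+\kappa bb^T)\ge|\kappa|\sin\angle(b,b_0)$ for all unit vectors $b$.

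*Proof.* (a) Take the polar axis along the eigenvector of the middle eigenvalue. At height $z$ the azimuthal average has modulus $|J_0((1-z^2)\Delta/2)|$. Use $|J_0(x)|\le\sqrt{2/(\pi x)}$ and $\int_0^1(1-z^2)^{-1/2}dz=\pi/2$.

(b) Let $b_0$ minimize the left side. Since $\Delta$ is a seminorm,

$$2|\kappa|\sin\angle(b,b_0)=\Delta(\kappa bb^T-\kappa b_0b_0^T)\le2\Delta(B_0+\kappa bb^T).\qquad\blacksquare$$

Let $\xi=(\xi_0,A)$ be real. Up to a constant, the part of $\xi\cdot X$ that involves a spin $n$ with neighbours $a,b$ is $n\cdot B_{ab}n$, where

$$B_{ab}=A-\tfrac32\xi_0(aa^T+bb^T).$$

Define the norm $R(\xi)=\max\{\frac32|\xi_0|,\frac13\Delta(A)\}$. For every $a$ there is a $b_0$ with

$$\Delta(B_{ab})\ge R(\xi)\sin\angle(b,b_0). \tag{4}$$

If the first entry attains the maximum, this is Lemma 1(b). Otherwise $\Delta(B_{ab})\ge3R-2R$.

**Lemma 2.** (a) With $m=\lfloor L/2\rfloor\ge2$, we have $|Z_L(i\xi)|^2\le\big(\pi^2/(2R(\xi))\big)^m$.

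(b) For $\theta$ in a compact real set, $L\ge3$ and all real $\xi$,

$$|Z_L(\theta+i\xi)|\le Z_L(\theta)\,(1+|\xi|^2)^{-cL}.$$

*Proof.* (a) Integrate over $n_2,n_4,\dots,n_{2m}$ and take moduli. Let $\Gamma$ be the operator with kernel $|\gamma(B_{ab})|$. The result is at most $\operatorname{tr}\Gamma^m$ for even $L$, and at most $\langle1,\Gamma^m1\rangle$ for odd $L$. Both are bounded by $\|\Gamma\|_{HS}^m$. The average of $1/\sin\angle(b,b_0)$ over $b$ is $\pi/2$, so Lemma 1(a) and (4) give $\|\Gamma\|_{HS}^2\le\pi^2/(2R)$.

(b) Cut the ring into $\lfloor L/3\rfloor$ triples $(a,n,b)$ and at most two further spins. In the ensemble with weight $e^{\theta\cdot X}$, condition on all the $a$'s and on the further spins. The pairs $(n,b)$ become independent. Their densities are bounded above and below and have bounded derivatives. Each pair contributes a factor whose modulus is at most the conditional average over $b$ of $|\tilde\gamma(B_{ab})|$. Here $\tilde\gamma$ is $\gamma$ with the conditional density of $n$ inserted.

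Van der Corput's lemma [20], applied to the azimuthal integral in Lemma 1(a), gives $|\tilde\gamma|\le C\Delta^{-1/2}$. By (4) the average is at most $C|\xi|^{-1/2}$.

On any bounded range of $\xi$ we also have, for two independent copies $n,n'$,

$$1-|\tilde\gamma(B)|^2=\big\langle1-\cos(n\cdot Bn-n'\cdot Bn')\big\rangle\ge c\,(1-|\gamma(B)|^2)\ge c'\Delta(B)^2 .$$

The last step follows by Taylor expansion near $\Delta=0$ and by compactness elsewhere. The event $\sin\angle(b,b_0)\ge\frac12$ has probability bounded below. By (4) the average is therefore at most $1-c|\xi|^2$ on this range.

Together the two estimates bound each factor by $(1+|\xi|^2)^{-c}$. ∎

**Lemma 3.** The matrix $\Sigma(\theta)=\psi''(\theta)$ is positive definite for real $\theta$. For $\theta$ in a compact set and large $L$, the tilted density $p_{L,\theta}=e^{\theta\cdot X}p_L/Z_L(\theta)$ exists, is continuous, and satisfies

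$$p_{L,\theta}(L\psi'(\theta))=(2\pi L)^{-3}(\det\Sigma)^{-1/2}\big(1+O(1/L)\big), \tag{5}$$

$$p_{L,\theta}(X)\le CL^{-3}\exp\big(-c|X-L\psi'(\theta)|^2/L\big). \tag{6}$$

*Proof.* Lemma 2(b) and (3) give $\operatorname{Re}\psi(\theta+i\xi)-\psi(\theta)\le-c\ln(1+|\xi|^2)$ for small $\xi$. Hence $\Sigma\ge2c$.

By Lemma 2(b) the characteristic function $Z_L(\theta+i\xi)/Z_L(\theta)$ has $L^1$ norm $O(L^{-3})$. So the density exists, is continuous and is $O(L^{-3})$.

In the inversion integral at $X=L\psi'(\theta)$, the region $|\xi|>L^{-2/5}$ contributes $O(e^{-cL^{1/5}})$. In the remaining region, (3) expresses the integrand as

$$e^{-L\xi\cdot\Sigma\xi/2}\big[1+L\,(\text{a cubic form in }\xi)+O(L|\xi|^4+L^2|\xi|^6+e^{-cL})\big].$$

The cubic term integrates to zero, and (5) follows.

For $|t|\le1$, the bound on $p_{L,\theta+t}$ and (3) give

$$p_{L,\theta}(X)=p_{L,\theta+t}(X)\,e^{-t\cdot X}\frac{Z_L(\theta+t)}{Z_L(\theta)}\le CL^{-3}e^{-t\cdot(X-L\psi')+CL|t|^2}.$$

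On the support $|X|\le\sqrt2L$. We may therefore take $t$ to be a small fixed multiple of $(X-L\psi')/L$, which gives (6). ∎

It follows that $\psi'$ is an analytic diffeomorphism onto an open set. On that set the entropy

$$\sigma(x)=\min_\theta\,[\psi(\theta)-\theta\cdot x]$$

is analytic, with $\sigma'=-\theta$ and $\sigma''=-\Sigma^{-1}$.

### 2.3 The accessible region

Define

$$S_{\max}(u)=\frac{1+\sqrt{3-6u}}4,\qquad \mathcal D=\{(u,S):-1<u<\tfrac12,\ 0\le S<S_{\max}(u)\}.$$

We identify $(u,S)$ with $(u,SY_0)$, and call $\theta=(-\beta,hY_0)$ *uniaxial*.

**Lemma 4.** Every configuration satisfies $S\le S_{\max}(H/L)$. For even $L$, equality is attained at every energy. Every $x\in\mathcal D$ equals $\psi'(\theta)$ for exactly one $\theta$, and this $\theta$ is uniaxial.

*Proof.* The largest eigenvalue of $\frac12[q(a)+q(b)]$ is $\frac14+\frac34|a\cdot b|$. Sum over bonds and apply the Cauchy-Schwarz inequality, noting that the mean of $(n_t\cdot n_{t+1})^2$ is $(1-2H/L)/3$. This proves the bound. The zigzag configuration $a,b,a,b,\dots$ attains it.

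Project the vectors $f(a,b)$ onto the $(u,Y_0)$ plane. The projections include the whole arc $(u,S_{\max}(u))$, from pairs bisected by the $z$ axis. They also include $(-1,-\frac12)$ and $(\frac12,-\frac12)$, from pairs in the $xy$ plane. So each $x\in\mathcal D$ is the centre of a disc of some radius $2\delta>0$ inside their convex hull.

Restrict the spins to sufficiently small caps around a zigzag. For uniaxial $\theta$ this gives

$$\psi(\theta)\ge\max_{a,b}\theta\cdot f(a,b)-\delta|\theta|-C\ge\theta\cdot x+\delta|\theta|-C .$$

Hence $\psi(\theta)-\theta\cdot x$ has a minimum over uniaxial $\theta$. There $\psi'$ is invariant under rotations about $z$, so $\psi'=x$. Uniqueness follows from strict convexity. ∎

At uniaxial $\theta$, symmetry splits $\Sigma$ into three blocks:

- a $2\times2$ block on $(H,Y_0)$, whose determinant we call $D$;
- a biaxial susceptibility $\chi_b$ times the identity on $(Y_1,Y_2)$;
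- a transverse susceptibility $\chi_t$ times the identity on $(Y_3,Y_4)$.

## 3. Computational details

Running times count bit operations.

### 3.1 Evaluation of the partition function

Let $\operatorname{Re}\theta$ lie in a compact set, and let $0<\delta<1$. Replace the exponential in the kernel by its Taylor polynomial of degree $d=O(1+|\theta|+\ln(L/\delta))$. Choose $d$ so that the kernel changes everywhere by a factor within $\delta/L$ of one. Then $Z_L(\theta)$ changes by at most $2\delta Z_L(\operatorname{Re}\theta)$, and $T_\theta$ changes in norm by at most $(\delta/L)e^{\psi(\operatorname{Re}\theta)}$.

The truncated operator is a matrix of order $O(d^2)$ on the spherical harmonics of degree at most $2d$. Its entries are averages of polynomials. For real $\theta$ its largest eigenvalue yields $\psi$.

The modulus of the kernel of $T_\theta$ is the kernel of $T_{\operatorname{Re}\theta}$. After division by $e^{\psi(\operatorname{Re}\theta)}$, the matrix therefore has norm at most $1+\delta/L$. Repeated squaring produces its $L$-th power with $O(\ln L)$ multiplications, and amplifies rounding errors by at most $L\,\mathrm{poly}(d)$. This proves:

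**(E)** *Both $\psi(\operatorname{Re}\theta)$ and $Z_L(\theta)e^{-L\psi(\operatorname{Re}\theta)}$ can be computed to absolute error $\delta$ in time polynomial in $|\theta|$ and $\ln(L/\delta)$.*

### 3.2 The series for an arbitrary bin

For $k=(k_0,\dots,k_5)\in\mathbb Z^6$ put $|k|=\max_j|k_j|$. Let $A_k$ be the traceless symmetric matrix for which

$$\operatorname{tr}A_kM=k_1M_{11}+k_2M_{22}+k_3M_{12}+k_4M_{13}+k_5M_{23}$$

for every traceless symmetric $M$. Set $\xi_k=\frac{2\pi}{3L}(k_0,\frac32A_k)$. Define

$$G(A)=\sum_{j\ge0}\frac{h_j(A)}{(j+5)!},\qquad\text{where}\quad\det(1-zA)^{-2}=\sum_{j\ge0}h_j(A)z^j .$$

Equivalently, $G(A)$ is the divided difference of the exponential at the three eigenvalues of $A$, each taken twice.

Consider a bin $\mathcal B=\{H\in I,\ s_1<S\le s_2\}$, with $I\subset[-L,L/2]$ an interval and $0\le s_1<s_2\le1$. Put

$$c_k(\mathcal B)=\frac{\pi^2}{6L}\Big[s^5G(2\pi isA_k)\Big]_{s=s_1}^{s=s_2}\int_Ie^{-2\pi ik_0E/(3L)}\,dE. \tag{7}$$

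The first method sums $c_kZ_L(i\xi_k)$ over $|k|\le K$.

### 3.3 The tilted sum for an interior bin

Fix a compact set $\mathcal K\subset\mathcal D$, which may touch $S=0$. Let $\mathcal B\subset\mathcal K$ be a rectangle in the variables $(u,S)$ with shorter side $w$. For a tolerance $0<\varepsilon<1$ put

$$\Lambda=\ln\frac L{\varepsilon w}.$$

The second method has four steps.

1. Fix a box of uniaxial couplings that contains those of all points of $\mathcal K$. Over this box, minimize
$$F(\theta)=\psi(\theta)-\min_{x\in\mathcal B}\theta\cdot x$$
to within $1/L$. Call the result $\theta$.

2. Compute a point $\mu$ within distance one of $L\psi'(\theta)$. Let $\mathcal C\subset\mathbb R^6$ be the cube centred at $\mu$ with side $W=\lceil C_1\sqrt{L\Lambda}\rceil$.

3. Form the trigonometric polynomial
$$P(X)=W^{-6}\sum_{\xi\in(2\pi/W)\mathbb Z^6,\ |\xi|\le C_2\sqrt{\Lambda/L}}e^{-i\xi\cdot X}\,Z_L(\theta+i\xi)\,e^{-L\psi(\theta)} .$$

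4. Put $\ell=L(\theta\cdot x-\min_{\mathcal B}\theta\cdot x)$, where $x=(u,S)$. Return the logarithm of
$$\widehat\Omega=4\pi^2L^6e^{LF(\theta)}\int_\Pi y(3S^2-y^2)\,e^{-\ell}P(Lx_y)\,du\,dS\,dy. \tag{8}$$
Here $\Pi$ is the polytope defined by $x\in\mathcal B$, $0\le y\le\sqrt3S$, $Lx_y\in\mathcal C$ and $\ell\le20\Lambda$.

The constants $C_1$ and $C_2$ depend only on $\mathcal K$. They are chosen in the proof of Theorem 4.

## 4. Results and discussion

### 4.1 The exact joint density of states

**Theorem 1.** Let $L\ge14$ and $m=\lfloor L/2\rfloor$. For every bin,

$$\Omega(\mathcal B)=\sum_{k\in\mathbb Z^6}c_k(\mathcal B)\operatorname{tr}T_{i\xi_k}^L. \tag{9}$$

The series converges absolutely. For each integer $K\ge1$, the terms with $|k|>K$ contribute at most

$$4K^3\,(5L/K)^{m/2}. \tag{10}$$

*Proof.* In this proof we use the coordinates $(H,M_{11},M_{22},M_{12},M_{13},M_{23})$. Let $\mathcal P$ be the set of positive semidefinite $3\times3$ matrices of trace one. The convex body $\{\lambda_{\max}(M)\le Ls\}$ consists of the matrices $Ls(1-3N)$ with $N\in\mathcal P$.

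For $s\le1$, their diagonal entries lie in $[-2L,L]$ and their other entries in $[-3L/2,3L/2]$. So both the bin and the range of $X$ lie in one box of side $3L$. The Fourier coefficients of the law of $X$ on this box are the numbers $Z_L(i\xi_k)$.

The multivariate gamma integral [21] gives, for small $z$,

$$\int_{V>0}e^{-\operatorname{tr}(1-zA)V}dV=\frac{\pi^2}2\det(1-zA)^{-2}.$$

Write $V=tN$, so that $dV=t^5dt\,dN$, and compare powers of $z$. The result is

$$\int_{\mathcal P}e^{\operatorname{tr}AN}dN=\frac{\pi^2}2G(A).$$

Hence (7) equals $(3L)^{-6}\int_{\mathcal B}e^{-i\xi_k\cdot X}dX$. Since $\mathcal P$ has volume $\pi^2/240$ and $|I|\le3L/2$, Parseval's identity gives $\sum_k|c_k|^2\le\pi^2/480$.

For $j=1,2$, the integer $k_j$ is a difference of diagonal entries of $A_k$. For $j=3,4,5$ it is twice an off-diagonal entry. Thus $\Delta(A_k)\ge\max_{j\ge1}|k_j|$, and $R(\xi_k)\ge\pi|k|/(3L)$. Lemma 2(a) now gives

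$$|Z_L(i\xi_k)|^2\le(5L/|k|)^m .$$

At most $728j^5$ lattice points have $|k|=j$. Since $m\ge7$,

$$\sum_{|k|>K}|Z_L(i\xi_k)|^2\le728\,K^6(5L/K)^m .$$

The law of $X$ therefore has a square-integrable density, and (9) is Parseval's identity. The Cauchy-Schwarz inequality and $728\pi^2/480<16$ give (10). ∎

The exponent in (10) grows with $L$. A cutoff polynomial in $L$ can therefore resolve bins whose weight is as small as $L^{-O(L)}$.

### 4.2 The whole table in polynomial time

For $0<\eta\le1$, call a bin *$\eta$-occupied* if it contains a configuration with a margin $\eta$. This means that every configuration whose values of $H$ and $LS$ are within $\eta$ of those of the given one also lies in the bin. For example, the ground-state bin with the widths of [3] is $0.1$-occupied when $L\ge14$.

For the correlation function we use the chain average $C_r/L$, where $C_r=\sum_tP_2(n_t\cdot n_{t+r})$. The same definition then applies with $C_r$ in place of $LS$.

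**Theorem 2.** Let $L\ge14$ and $0<\varepsilon<1$. Any bin of the $(E,S)$ plane can be computed deterministically to absolute error $\varepsilon(\eta/6L)^{2L}$. The time is polynomial in $L$, $1/\eta$, $\varepsilon^{-1/L}$ and the bit length of the bin edges. For every $\eta$-occupied bin the relative error is at most $\varepsilon$.

The same holds in the $(E,C_r)$ plane for each fixed $r\ge2$ and $L\ge6r+3$.

*Proof.* Put $\delta=\varepsilon(\eta/6L)^{2L}$. The bound (10) equals $500L^3(5L/K)^{(m-6)/2}$. It is at most $\delta/2$ for

$$K=\big\lceil5L\,(1000L^3/\delta)^{2/(m-6)}\big\rceil .$$

Since $L/(m-6)\le15$, this $K$ is polynomial in $L$, $1/\eta$ and $\varepsilon^{-1/L}$. So is $\ln(1/\delta)$, because $\ln(1/\varepsilon)\le L\varepsilon^{-1/L}$.

Each of the $(2K+1)^6$ terms can be evaluated to error $\delta/[2(2K+1)^6]$ in polynomial time. For $Z_L$ use (E). For $G$ use its series, whose $j$-th term is at most $\|A\|^j/j!$ in modulus.

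Now take a configuration with margin $\eta$, and turn each spin axis by at most $\alpha=\eta/(3L)$. Each of $H$, $LS$ and $C_r$ changes by at most $3L\alpha=\eta$. The allowed directions of one spin have measure $1-\cos\alpha\ge\alpha^2/4$. Hence $\Omega(\mathcal B)\ge(\eta/6L)^{2L}$, which proves the relative bound.

For $(H,C_r)$ use a two-dimensional Fourier series of period $3L$. Choose $m'=\lfloor L/(2r+1)\rfloor\ge3$ disjoint windows of $2r+1$ spins, and integrate over their central spins. A central spin sees the matrix

$$\frac\pi L\big[-k_0(aa^T+bb^T)+k_1(a'a'^T+b'b'^T)\big],$$

where $a,b,a',b'$ are four distinct spins of its own window. Apply Lemma 1, averaging over $b$ if $|k_0|\ge|k_1|$ and over $b'$ otherwise. The windows are independent, so the squared modulus of the Fourier coefficient is at most $(5L/|k|)^{m'}$.

There are $8j$ lattice points with $|k|=j$. The argument of Theorem 1 then bounds the remainder by $2K(5L/K)^{m'/2}$, and a polynomial $K$ again suffices.

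To evaluate a coefficient, replace each bond factor by a Taylor polynomial of degree $d$ as in Section 3.1, with rounded rational coefficients. Then integrate exactly over one spin at a time. At each stage one holds a polynomial of degree $O(d)$ in each of at most $2r+1$ spins. Its size and bit length are polynomial for fixed $r$. ∎

In particular, $\varepsilon=L^{-L}$ is reached in polynomial time. No preliminary run and no cut near the ground state is needed.

### 4.3 A closed formula

**Theorem 3.** Let $\Phi(z)=z-1+e^{-z}$. Uniformly for $(u,S)$ in a compact set $\mathcal K\subset\mathcal D$,

$$\boxed{\ \omega_L(Lu,S)=\frac{\chi_b}{\pi\chi_t\sqrt D}\ \Phi\!\left(\frac{3LS^2}{2\chi_b}\right)e^{L\sigma(u,S)}\,\big(1+O(1/L)\big).\ } \tag{11}$$

Here $D,\chi_b,\chi_t$ are evaluated at the uniaxial coupling of Lemma 4.

*Proof.* Write $\sigma=\sigma(u,S)$. There is a $y_0>0$ such that the points $x_y$ with $|y|\le y_0$ stay in a compact subset of the range of $\psi'$.

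Exchanging the first two axes sends $y$ to $-y$. So $\sigma(x_y)$ and $\det\Sigma$ are even functions of $y$, and

$$\sigma(x_y)=\sigma-\frac{y^2}{2\chi_b}+O(y^4),\qquad\sqrt{\det\Sigma}=\chi_b\chi_t\sqrt D\,\big(1+O(y^2)\big).$$

Shrink $y_0$ until the quartic remainder is at most $y^2/(4\chi_b)$. We claim that for some constant $\nu\ge4$, and all $0\le y\le\sqrt3$,

$$p_L(Lx_y)=\frac{e^{L\sigma}}{(2\pi L)^3\chi_b\chi_t\sqrt D}\Big[e^{-Ly^2/(2\chi_b)}+O\big(L^{-1}e^{-Ly^2/(2\nu\chi_b)}\big)\Big]. \tag{12}$$

For $y\le y_0$, equations (3) and (5) bound the error inside the bracket by

$$C(L^{-1}+y^2+Ly^4)\,e^{-Ly^2/(4\chi_b)}\le C'L^{-1}e^{-Ly^2/(8\chi_b)}.$$

For $y>y_0$, apply (6) with the coupling belonging to $x_{y_0}$. The $Y_1$ component of this coupling is nonnegative, because $\sigma(x_y)$ is even and concave. Therefore

$$p_L(Lx_y)\le CL^{-3}e^{L\sigma(x_{y_0})}\le CL^{-3}e^{L\sigma-Ly_0^2/(4\chi_b)} .$$

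Since $y\le\sqrt3$, both this bound and the Gaussian term are absorbed in the error of (12) when $\nu$ is large. This proves the claim.

Insert (12) into (2) and use

$$J(\chi):=\int_0^{\sqrt3S}y(3S^2-y^2)e^{-Ly^2/(2\chi)}dy=\frac{2\chi^2}{L^2}\,\Phi\!\left(\frac{3LS^2}{2\chi}\right).$$

The main term gives (11). As $\Phi$ is increasing, $J(\nu\chi_b)\le\nu^2J(\chi_b)$. The relative error is therefore $O(1/L)$, however small $S$ is. ∎

The factor $\Phi$ connects two regimes. For $S\ll L^{-1/2}$ it is proportional to $L^2S^4$, which expresses eigenvalue repulsion. For $S\gg L^{-1/2}$ it is proportional to $LS^2$, which comes from the free orientation of the director.

The finite-size order parameter plotted in [3] also has an explicit limit. At temperature $T>0$ and zero field, let $\rho=\rho(1)$ be the nearest-neighbour correlation of [10]. Summing the covariances $\rho^{|r|}/5$ gives

$$\chi_b=\chi_t=\chi=\frac{1+\rho}{5(1-\rho)}.$$

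By (3), $M/\sqrt{L\chi}$ tends to a standard Gaussian in $\mathbb R^5$. By (1), $t=S\sqrt{L/\chi}$ has the limiting density $\sqrt{2/\pi}\,\Phi(3t^2/2)e^{-t^2/2}$, whose mean is $9/\sqrt{8\pi}$. The bound (6) gives uniform integrability, so

$$\langle S\rangle\sim9\sqrt{\frac{1+\rho}{40\pi(1-\rho)L}}\qquad(L\to\infty).$$

At $\rho=0$ this reduces to the law for independent rods [16, 17]. In the opposite order of limits, $T\to0$ at fixed $L$, the spins align and $\langle S\rangle\to1$. The size dependence at $T=0$ reported in [3] is thus not a property of the model. It presumably reflects the energy cut.

### 4.4 Interior bins in polylogarithmic time

**Theorem 4.** For each compact $\mathcal K\subset\mathcal D$ there are constants $L_0,C_1,C_2$ with the following property. Let $L\ge L_0$, and let $\mathcal B\subset\mathcal K$ be a rectangle with shorter side $w$. Suppose that $\Lambda=\ln[L/(\varepsilon w)]\le L$ and that the corners are rationals of $O(\Lambda)$ bits. Then the method of Section 3.3 returns $\ln\Omega(\mathcal B)$ to within $\varepsilon$, in time $\Lambda^{O(1)}$.

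*Proof.* Let $x^*$ maximize $\sigma$ on $\mathcal B$, and put $\sigma^*=\sigma(x^*)$.

*Size of the bin.* The rectangle contains a square of side $w/L$ that contains $x^*$. On this square $L\sigma\ge L\sigma^*-C$, and on its upper half $S\ge w/(2L)$. Theorem 3 and the inequality $\Phi(z)\ge c\min(z,z^2)$ give

$$\Omega(\mathcal B)\ge c\,(w/L)^6e^{L\sigma^*}. \tag{13}$$

*Choice of tilt.* By the definition of $\sigma$ we have $F\ge\sigma^*$. At the coupling $\theta^*=-\sigma'(x^*)$, optimality of $x^*$ gives $\theta^*\cdot(x-x^*)\ge0$ on $\mathcal B$, so $F(\theta^*)=\sigma^*$. Step 1 therefore yields

$$LF(\theta)\le L\sigma^*+1 .$$

*Accuracy.* Put $\tilde p=Z_L(\theta)e^{-L\psi(\theta)}p_{L,\theta}$. Since $\theta$ is uniaxial, $\theta\cdot x_y$ does not depend on $y$, and

$$p_L(Lx_y)=e^{LF(\theta)}e^{-\ell}\,\tilde p(Lx_y).$$

By (2), the expression (8) becomes exactly $\Omega(\mathcal B)$ if $P$ is replaced by $\tilde p$ and the last two restrictions on $\Pi$ are removed.

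Choose $C_1$ large. Then (6) gives $\tilde p=O(e^{-20\Lambda})$ outside $\mathcal C$. It also gives $\sum_{j\in\mathbb Z^6\setminus0}\tilde p(X+Wj)=O(e^{-20\Lambda})$ for $X\in\mathcal C$.

By Poisson summation, $\sum_j\tilde p(X+Wj)$ equals the sum defining $P$ with no cutoff on $\xi$. Split the exponent in Lemma 2(b) into two halves, one of which makes the lattice sum converge. The omitted terms are then at most

$$C\,(1+C_2^2\Lambda/L)^{-cL/2}\le C\,(1+C_2^2)^{-c\Lambda/2}.$$

The last step uses $\Lambda\le L$ and the concavity of the logarithm. For large $C_2$ this is $O(e^{-20\Lambda})$. Hence $P-\tilde p=O(e^{-20\Lambda})$ on $\mathcal C$.

The region $\ell>20\Lambda$ contributes an error of the same order, because $\tilde p$ is bounded. Altogether

$$|\widehat\Omega-\Omega|\le CL^6e^{-20\Lambda}e^{L\sigma^*}.$$

By (13) the relative error is at most $C\varepsilon L^{-8}$, which is less than $\varepsilon/4$ for $L\ge L_0$.

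*Cost.* The function $F$ is convex and Lipschitz in two variables. Nested ternary search minimizes it with $O(\ln^2L)$ evaluations by (E). By convexity, an evaluation error $\delta$ costs only $O(\delta)$ at each search step, so $O(\ln L)$ bits of precision suffice. Finite differences of $\psi$ give $\mu$.

The sum $P$ has $O(\Lambda^6)$ terms, and $|\theta+i\xi|$ is bounded in all of them. By (E), each coefficient is computed to error $e^{-30\Lambda}$ in time $\Lambda^{O(1)}$. The same holds for $LF(\theta)$.

On $\Pi$, both $\ell$ and $\xi\cdot(Lx_y-\mu)$ are $O(\Lambda)$. A Taylor polynomial of degree $O(\Lambda)$ therefore approximates each exponential to $e^{-30\Lambda}$. What remains is to integrate polynomials of that degree over a three-dimensional polytope with boundedly many faces. Triangulation does this in time $\Lambda^{O(1)}$. The rounding and Taylor errors are smaller than the error already allowed. ∎

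With the widths $0.1$ in $E$ and $0.01$ in $S$ used in [3], the set $\mathcal K$ contains $O(L)$ bins and $\Lambda=O(\ln(L/\varepsilon))$. Computing all of them takes $L\,\mathrm{polylog}(L/\varepsilon)$ operations. No method can write the table in fewer operations than it has entries, so the dependence on $L$ is optimal up to logarithms.

## 5. Conclusion

The energy-order parameter JDOS of the LL chain, previously estimated by simulation for a few hundred spins at most, is given exactly by (9) and asymptotically by (11). It can be computed with a proved error in polynomial time everywhere, and in polylogarithmic time per bin in the interior. These formulas allow flat-histogram methods for continuous spins to be tested bin by bin.

The results have limits. The algorithms have not been implemented, and their polynomial degrees are large and not optimized. The constants in Theorems 3 and 4 depend on the distance from the edge of $\mathcal D$. Bins that only graze the accessible region carry an absolute error guarantee rather than a relative one. For the correlation function the degree of the polynomial grows with $r$. The use of a transfer operator confines the method to chains.
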